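\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\LPS}[1]{\mathrm{LPOPT}_{#1\text{-}\mathrm{ECSS}}}
\newcommand{\LPM}[1]{\mathrm{LPOPT}_{#1\text{-}\mathrm{ECSM}}}
\DeclareMathOperator{\fr}{frac}

\title{Rounding for $k$-Edge-Connectivity without Uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hershkowitz, Klein, and Zenklusen that one can find,
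in polynomial time, a $k$-edge-connected spanning subgraph whose cost is at most the LP optimum
for $(k+10)$-edge-connectivity. Our proof gives $k+6$ in place of $k+10$.

In the earlier proofs, including the sharper ones of Kumar and Swamy and of Nutov, the main work
is to uncross the tight cuts of an LP from which constraints have been dropped. We avoid this
step. When a cut becomes tight, we fix its value and discard the constraints of all cuts that
cross it, so the cuts we fix form a laminar family by construction. A standard count then shows
that the rounding terminates, and a single cut identity bounds the loss on the discarded cuts.
\end{abstract}

\section{Introduction}

A basic task in network design is to buy a cheap set of edges that stays connected after any
$k-1$ of them fail. This is the $k$-edge-connected spanning subgraph problem ($k$-ECSS): given a
$k$-edge-connected multigraph $G=(V,E)$ and costs $c\in\mathbb{Q}^E_{\ge0}$, find a cheapest
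$F\subseteq E$ such that $(V,F)$ is $k$-edge-connected. The problem is APX-hard for every
$k\ge2$~\cite{Pri11}, and the best known approximation factor is $2$~\cite{KV94,Jai01}.

Hershkowitz, Klein, and Zenklusen~\cite{HKZ24} discovered that no loss in cost is necessary if
one gives up a constant amount of connectivity. To state their result, fix a root $r\in V$ and
call every non-empty $S\subseteq V\setminus\{r\}$ a \emph{cut}. Write $\delta(S)$ for the set of
edges with exactly one end in $S$, and $x(F)$ for $\sum_{e\in F}x_e$. The standard relaxation has
value
\[
  \LPS{k}=\min\bigl\{c^\top x \;:\; x\in[0,1]^E,\ x(\delta(S))\ge k \text{ for every cut } S\bigr\},
\]
which we take to be $\infty$ if the LP is infeasible. The main theorem of~\cite{HKZ24} gives a
$k$-ECSS solution of cost at most $\LPS{(k+10)}$. We prove it in the following stronger form.

\begin{theorem}\label{thm:ecss}
Given a $k$-ECSS instance with $k\in\mathbb{Z}_{\ge1}$, one can compute in polynomial time a
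feasible solution of cost at most $\LPS{(k+6)}\le\LPS{(k+10)}$.
\end{theorem}

In the multi-subgraph version, $k$-ECSM, an edge may be bought any number of times. Its LP value
$\LPM{k}$ is defined as above, without the bounds $x_e\le1$. Pritchard~\cite{Pri11} conjectured
that $k$-ECSM has a $(1+O(1/k))$-approximation. Karlin, Klein, Oveis Gharan, and
Zhang~\cite{KKOZ22} reached $1+O(1/\sqrt{k})$, and the conjecture was settled in~\cite{HKZ24}
with the factor $1+10/k$. This consequence carries over. (The matching hardness bound
of~\cite{HKZ24} is a separate result, which we do not revisit.)

\begin{theorem}\label{thm:ecsm}
Given a $k$-ECSM instance with $k\in\mathbb{Z}_{\ge1}$ written in binary, one can compute in
polynomial time a feasible solution of cost at most $(1+\frac6k)\cdot\LPM{k}$.
\end{theorem}

Our contribution is the proof, as smaller constants are already known. Nutov and
Cohen~\cite{NC25} refined the method of~\cite{HKZ24} and lowered the loss in connectivity from
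$10$ to $4$. Kumar and Swamy~\cite{KS25}, and later but independently Nutov~\cite{Nut25}, found a
simpler algorithm that rounds a fractionally $k$-edge-connected vector with loss $2$ for even $k$
and $3$ for odd $k$. Whether loss $1$ is always possible is open; Fu, Klein, and
Koh~\cite{FKK26} recently achieved it for $k=3$.

Section~\ref{sec:overview} explains the idea and how it relates to these works.
Section~\ref{sec:rounding} reduces both theorems to a rounding theorem, whose algorithm and
analysis are in Sections~\ref{sec:alg} and~\ref{sec:analysis}. The only outside tools are minimum
$s$-$t$ cut computations and the ellipsoid method, and both serve only to bound the running time.

\subsection{The Uncrossing Barrier and How to Avoid It}\label{sec:overview}

Two sets $S,T\subseteq V$ \emph{cross} if $S\cap T$, $S\setminus T$, $T\setminus S$, and
$V\setminus(S\cup T)$ are all non-empty. Complementing either set does not change whether they
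cross. Since cuts avoid $r$, two cuts that do not cross are nested or disjoint. A family of
pairwise non-crossing cuts is \emph{laminar}, and it has fewer than $2|V|$ members. For disjoint
$P,Q\subseteq V$, let $E(P,Q)$ be the set of edges between $P$ and $Q$. Every
$x\in\mathbb{R}^E$ satisfies
\begin{equation}\label{eq:split}
  2\,x(E(P,Q))=x(\delta(P))+x(\delta(Q))-x(\delta(P\cup Q)).
\end{equation}

\paragraph{The Earlier Proofs.}
The algorithms of~\cite{HKZ24,NC25,KS25,Nut25} use iterative relaxation (see~\cite{LRS11}). They
repeatedly solve the LP, freeze the integral coordinates, and drop the constraints of cuts that
are nearly settled. Progress comes from a counting argument of Jain~\cite{Jai01}, which applies
when the current LP vertex is determined by a laminar family of tight cuts. Such a family is
normally found by uncrossing, but standard uncrossing relies on constraints that may have been
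dropped.

In~\cite{HKZ24,NC25} this is repaired with contractions and with artificial capacity, called
ghost values. The shortest earlier proof we know, that of~\cite{Nut25}, instead uncrosses the
relaxed LP directly, as does~\cite{KS25}. It distinguishes cases according to which of the four
corners of two crossing cuts have been dropped, using the parity of $k$ and a non-standard
linear identity. It then extracts a laminar basis and applies Jain's count. To solve its LP, it
enumerates near-minimum cuts.

\paragraph{Laminarity by Construction.}
Suppose that $x\ge0$, that $x(\delta(L))=k$, and that all cuts not crossing $L$ have value at
least $k$. By~\eqref{eq:split}, however we split $L$ into two non-empty parts, the edges between
the parts have value at least $k/2$. The same holds for $V\setminus L$. A cut that crosses $L$
splits both $L$ and $V\setminus L$, so it has value at least $k$. Hence, if we keep $L$ tight,
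the constraints of all cuts that crossing it are redundant.

We therefore turn a tight cut into an equality and discard, for good, every cut that crosses it.
The equalities then form a laminar family, and Jain's count applies to them directly. The count
requires us to give up an equality once it has at most three fractional edges, after which its
value can move by at most $2$. We will show that these errors do not accumulate: each of the
three terms on the right of~\eqref{eq:split} loses at most $2$, which explains the constant $6$.
No uncrossing lemma, laminar basis, parity condition, or enumeration of cuts is needed.

\paragraph{What Is Borrowed.}
Lemma~\ref{lem:count} is Jain's count, as adapted in~\cite{HKZ24}. The form of the rounding
theorem and the threshold of three fractional edges are from~\cite{HKZ24}. The idea of
collecting about $k/2$ twice from a crossing cut, which underlies Lemma~\ref{lem:all}, is used
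in~\cite[Section~4.2]{HKZ24} and~\cite[Section~3]{NC25} to justify contractions. There, a set is
contracted only when it is almost fully rounded, and uncrossing is needed to prove that such a
set exists. The step that is new, to our knowledge, is to discard the crossing cuts as soon as a
set is tight, however fractional it still is.

\section{The Rounding Theorem}\label{sec:rounding}

Both results follow from the next theorem. It implies the rounding theorem
of~\cite[Theorem~2.1]{HKZ24}, which guarantees connectivity $k-9$ for even $k$ and $k-10$ for
odd $k$.

\begin{theorem}[Rounding Theorem]\label{thm:round}
Let $k\in\mathbb{Z}_{\ge1}$ and $c\in\mathbb{Q}^E$, and let $y\in\mathbb{Q}^E_{\ge0}$ satisfy
$y(\delta(S))\ge k$ for every cut $S$. In polynomial time one can compute
$z\in\mathbb{Z}^E_{\ge0}$ with the following properties.
\begin{enumerate}[nosep]
  \item \textbf{Cost:} $c^\top z\le c^\top y$.
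  \item \textbf{Rounding:} $\lfloor y\rfloor\le z\le\lceil y\rceil$, coordinatewise.
  \item \textbf{Connectivity:} $z(\delta(S))\ge k-6$ for every cut $S$.
\end{enumerate}
\end{theorem}

We solve all LPs with the ellipsoid method, in the following
form~\cite[Sections~6.4 and~6.5]{GLS88}. If a non-empty polytope in $\mathbb{R}^E$ is defined by
inequalities of encoding length at most $\varphi$ each and has a polynomial-time separation
algorithm, then a vertex minimizing $c^\top x$ can be found in time polynomial in $|E|$,
$\varphi$, and the encoding length of $c$. For the two LPs of the introduction, separation is a
minimum cut computation. The $k$-ECSM LP becomes bounded, with the same value, if we add the
constraints $x_e\le k$.

\begin{proof}[Proof of Theorem~\ref{thm:ecss}]
If the $(k+6)$-ECSS LP is infeasible, return $E$. Otherwise, apply Theorem~\ref{thm:round} with
parameter $k+6$ to an optimal solution. The result lies in $\{0,1\}^E$, is $k$-edge-connected,
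and costs at most $\LPS{(k+6)}$. This is at most $\LPS{(k+10)}$, because raising the requirement
shrinks the feasible region.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ecsm}]
Multiply an optimal solution of the $k$-ECSM LP by $1+\frac6k$, and apply
Theorem~\ref{thm:round} with parameter $k+6$. Buy $z_e$ copies of each edge $e$.
\end{proof}

\section{The Rounding Algorithm}\label{sec:alg}

The algorithm maintains a vector $y$, initially the input, and a laminar family $\cL$ of cuts,
initially empty. Let $\fr(y)=\{e\in E: y_e\notin\mathbb{Z}\}$. We call a cut $S$
\begin{itemize}[nosep]
  \item \emph{$y$-heavy} if $|\fr(y)\cap\delta(S)|\ge4$, and
  \item \emph{free} if $S\notin\cL$ and $S$ crosses no member of $\cL$.
\end{itemize}
Each iteration solves the following linear program, denoted $\LP(y,\cL)$.
\[
\begin{array}{rll}
  \min & c^\top x\\
  \text{s.t.} & x(\delta(S))=k & \text{for every $y$-heavy } S\in\cL,\\
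  & x(\delta(S))\ge k & \text{for every free cut } S,\\
  & \lfloor y\rfloor\le x\le\lceil y\rceil.
\end{array}
\]
All other cuts are unconstrained. We call the last line the \emph{box} of $y$. It fixes the
coordinates in which $y$ is integral.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
$\cL\gets\emptyset$.\;
\While{$y\notin\mathbb{Z}^E$}{
  Replace $y$ by an optimal vertex of $\LP(y,\cL)$.\label{line:solve}\;
  If some free cut $S$ has $y(\delta(S))=k$, add one such cut to $\cL$.\label{line:add}\;
}
\Return $z=y$.\;
\caption{Rounding algorithm.}\label{alg:main}
\end{algorithm}

\section{Analysis of the Algorithm}\label{sec:analysis}

We prove termination, then the bound on cuts, and finally the bounds on cost and running time.
The family $\cL$ stays laminar because only free cuts are added to it. We also have the
following invariant.

\begin{observation}\label{obs:feasible}
Initially and after every iteration, $y$ is feasible for $\LP(y,\cL)$. An iteration never
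increases $c^\top y$, and never enlarges $\fr(y)$ or the box of $y$.
\end{observation}
\begin{proof}
The input is feasible by assumption. Suppose that $y$ is feasible and an iteration replaces it
by $y'$. Then $c^\top y'\le c^\top y$ by optimality. Since $y'$ lies in the box of $y$, its own
box is contained in that of $y$, and $\fr(y')\subseteq\fr(y)$. So every old member of $\cL$ that
is $y'$-heavy was $y$-heavy, and has $y'$-value $k$. A newly added member also has $y'$-value
$k$. Every cut that is free now was free before, and has $y'$-value at least $k$.
\end{proof}

\subsection{Termination}

The equalities of the LP are too few to determine the fractional coordinates. In a laminar
family, the \emph{children} of a set are the maximal members properly contained in it.

\begin{lemma}\label{lem:count}
Let $y\in\mathbb{R}^E$ with $F=\fr(y)\ne\emptyset$. Let $\cH$ be a laminar family of $y$-heavy
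cuts with $y(\delta(S))=k$ for all $S\in\cH$. Then there is a non-zero $d\in\mathbb{R}^E$,
supported on $F$, with $d(\delta(S))=0$ for all $S\in\cH$.
\end{lemma}
\begin{proof}
By removing redundant equations, we may assume that the incidence vectors of the sets
$F\cap\delta(S)$, $S\in\cH$, are linearly independent. It suffices to show $|\cH|<|F|$, which is
clear if $\cH=\emptyset$.

Give each of the $2|F|$ ends of edges in $F$ to the smallest member of $\cH$ containing it, if
there is one. We claim that a member $S$ with $j$ children receives at least $4-2j$ ends. For
$j=0$ this holds because $S$ is $y$-heavy, and for $j\ge2$ it is trivial. If $S$ has exactly one
child $C$, let $D=F\cap(\delta(S)\mathbin{\triangle}\delta(C))$. Every edge of $D$ has an end in
$S\setminus C$, and this end is given to $S$. By independence, $D\ne\emptyset$. If $D=\{e\}$,
then $0=y(\delta(S))-y(\delta(C))\in\pm y_e+\mathbb{Z}$, contradicting $e\in F$. So $|D|\ge2$,
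which proves the claim.

At most $|\cH|-1$ members are children of another member. Summing the claim over $\cH$ gives
$2|F|\ge4|\cH|-2(|\cH|-1)>2|\cH|$.
\end{proof}

\begin{lemma}\label{lem:terminate}
Algorithm~\ref{alg:main} stops after at most $|E|+2|V|$ iterations.
\end{lemma}
\begin{proof}
It suffices to show that every iteration shrinks $\fr(y)$ or enlarges $\cL$. Suppose that an
iteration replaces $y$ by $y'$ and does neither. Then $\fr(y')=\fr(y)\ne\emptyset$, so the
$y$-heavy members of $\cL$ are $y'$-heavy, and they have $y'$-value $k$. Apply
Lemma~\ref{lem:count} to $y'$ and these members to obtain $d$. Since no cut was added,
$y'(\delta(S))>k$ for every free cut $S$. The box constraints are strict at $y'$ on $\fr(y')$,
which contains the support of $d$. Hence both $y'+\varepsilon d$ and $y'-\varepsilon d$ are
feasible for $\LP(y,\cL)$ when $\varepsilon>0$ is small. This is impossible, as $y'$ is a vertex.
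\end{proof}

\subsection{Guarantees on Cuts}

In this subsection, $z$ is the output and $\cL$ is the final family. We first treat the cuts
that cross no member of $\cL$.

\begin{lemma}\label{lem:noncrossing}
Every free cut $S$ has $z(\delta(S))\ge k$, and every $S\in\cL$ has
$k-2\le z(\delta(S))\le k+2$.
\end{lemma}
\begin{proof}
The first statement is part of Observation~\ref{obs:feasible}. Let $S\in\cL$. Among the vectors
held by the algorithm from the moment $S$ joined $\cL$, let $y$ be the first for which $S$ is
not $y$-heavy. It exists because $z$ is integral. Either $y$ was the current vector when $S$
joined, or $y$ solves an LP containing the equality for $S$. In both cases $y(\delta(S))=k$.

The output $z$ lies in the box of $y$. So it differs from $y$ on at most three edges of
$\delta(S)$, and by less than $1$ on each. Thus the integer $z(\delta(S))-k$ has absolute value
less than $3$.
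\end{proof}

\begin{lemma}\label{lem:all}
Every cut $S$ has $z(\delta(S))\ge k-6$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:noncrossing}, we may assume that $S$ crosses some $L\in\cL$. Let $U$ be either
$L$ or $V\setminus L$. We show that the edges of $\delta(S)$ with both ends in $U$ have
$z$-value at least $(k-6)/2$. As $z\ge0$, adding the bounds for the two choices of $U$ proves
the lemma.

Let $\cL^*$ consist of the members of $\cL$ and their complements. No two sets in $\cL^*$ cross.
Choose an inclusion-minimal $A\in\cL^*$ that is contained in $U$ and crosses $S$; the set $U$
itself is a candidate. Put $P=A\cap S$ and $Q=A\setminus S$.

We claim that no $C\in\cL^*$ crosses $P$ or $Q$. Suppose that one does. Then both $C$ and
$V\setminus C$ meet $A$. Since $C$ does not cross $A$, one of these two sets lies inside $A$.
After complementing $C$ if necessary, we have $C\subsetneq A$. A subset of $P\cup Q$ that
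crosses $P$ or $Q$ meets both of them, so $C$ meets both $S$ and $V\setminus S$. So does
$V\setminus C$, because it contains $V\setminus A$ and $A$ crosses $S$. Hence $C$ crosses $S$,
contradicting the minimality of $A$.

Up to complementation, then, each of $P$ and $Q$ is a free cut or a member of $\cL$, and $A$ is
a member of $\cL$. By~\eqref{eq:split} and Lemma~\ref{lem:noncrossing},
\[
  2\,z(E(P,Q))=z(\delta(P))+z(\delta(Q))-z(\delta(A))\ge(k-2)+(k-2)-(k+2)=k-6.
\]
Every edge of $E(P,Q)$ belongs to $\delta(S)$ and has both ends in $U$, as required.
\end{proof}

\subsection{Running Time and Proof of the Rounding Theorem}

To implement the algorithm we need just one subroutine.

\begin{lemma}\label{lem:oracle}
Given a laminar family $\cL$ of cuts and $x\in\mathbb{Q}^E_{\ge0}$, one can find in polynomial
time a free cut $S$ minimizing $x(\delta(S))$, or decide that no cut is free.
\end{lemma}
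\begin{proof}
Free singletons can be checked one by one. For $R\in\cL\cup\{V\}$, partition $R$ into
\emph{pieces}: its children, and the singletons of its remaining vertices. A cut $S$ with
$|S|\ge2$ is free if and only if, for some such $R$, it is a union of at least two but not all
of the pieces of $R$. Indeed, if $S$ is free, take the smallest $R$ containing $S$. Conversely,
such a union is free because every member of $\cL$ contains $R$, is disjoint from $R$, or lies
within one piece of $R$.

For each $R$ and each triple $P_1,P_2,P_3$ of distinct pieces of $R$ with $r\notin P_1\cup P_2$,
minimize $x(\delta(S))$ over the unions $S$ of pieces that satisfy
$P_1\cup P_2\subseteq S\subseteq R\setminus(P_3\cup\{r\})$. After shrinking each piece to a
vertex, this is a minimum $s$-$t$ cut problem. Return the best cut found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
By Lemma~\ref{lem:terminate}, Algorithm~\ref{alg:main} returns an integral vector $z$ after at
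most $|E|+2|V|$ iterations. Observation~\ref{obs:feasible} gives the cost and rounding
properties, and Lemma~\ref{lem:all} gives connectivity.

To separate over $\LP(y,\cL)$, check the box and the fewer than $2|V|$ equalities directly, and
then apply Lemma~\ref{lem:oracle}. In every iteration, the constraints have $0/1$ coefficients,
and each right-hand side is $k$ or the floor or ceiling of an input coordinate. The ellipsoid
method therefore performs Line~\ref{line:solve} in time polynomial in the input size. After that
line every free cut has value at least $k$, so one more application of Lemma~\ref{lem:oracle}
performs Line~\ref{line:add}.
\end{proof}

\end{document}
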